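\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\Hu}{\mathsf{H}^{(1)}}
\newcommand{\ac}{a_{\mathsf{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mean}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

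\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Plasmonic resonances: a short proof]{A short proof of the existence of plasmonic resonances in transmission problems with sign-changing coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 35B40, 78A45}
\keywords{Helmholtz equation; Scattering resonances; Sign-changing coefficient; Quasi-modes.}

\begin{abstract}
A smooth planar cavity made of a negative material carries waves that concentrate on its boundary.
Carvalho and Moitier proved that these waves produce a sequence of scattering resonances, or of negative eigenvalues, with a complete asymptotic expansion.
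We give a short, self-contained proof of their result under the same hypotheses.
The quasi-modes come from a linear recursion with a fixed phase.
The resonances come from a volume integral equation on the cavity, whose dependence on the frequency is Hilbert--Schmidt.
The proof uses no black box theory, no eigenvalue counting and no pseudodifferential calculus, and it treats resonances and negative eigenvalues together.
\end{abstract}

\maketitle

\section{Introduction}

Metals and some metamaterials have a negative permittivity in certain frequency ranges.
An interface between such a material and a dielectric supports surface plasmons, which are waves that travel along the interface and decay on both sides of it~\cite{Maier}.
In two dimensions they are described by a scalar transmission problem whose principal coefficient changes sign.
Around a bounded cavity these waves radiate very little, so one expects scattering resonances close to the real axis.

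Carvalho and Moitier~\cite{CM} proved this for smooth cavities with a variable coefficient.
They build quasi-modes by expanding both a phase and an amplitude.
They then show that the operator is self-adjoint, locate its essential spectrum, and verify the black box axioms of~\cite{DZ}.
A Weyl bound for an indefinite reference operator, adapted from~\cite{MMV}, finally allows them to apply the theorem of Tang and Zworski~\cite{TZ}.
Two later works use semiclassical Dirichlet-to-Neumann operators and cover all dimensions.
Colin de Verdi\`ere~\cite{CdV} constructs interface quasi-modes on compact manifolds, and refers to black box methods for the passage to resonances.
Fang and Galkowski~\cite{FG} locate and count all high-frequency resonances near the real axis, under a non-trapping assumption that is made neither in~\cite{CM} nor here.

Our goal is to prove the main result of~\cite{CM}, Theorems~2.3 and~2.4 there, by elementary means.
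The main simplification is in the passage to resonances.
We write the problem as an equation $A(z)F=0$ in $L^2(\Omega)^2$, where $\Omega$ is the cavity and $z$ is the squared frequency.
The operator $A(z)$ is not a compact perturbation of the identity, but the difference of two of its values is an integral operator with an explicit square integrable kernel.
The norm of this kernel replaces the Weyl bound, and the outgoing condition is built into $A(z)$.
The sign change then enters only through one energy estimate at non-real $z$.
The quasi-modes also become simpler when the phase is kept fixed: the recursion is linear, and the transmission conditions hold exactly.

Several ideas are borrowed.
The leading phase and profile, the boundary layer scaling, and the use of symmetry to compare quasi-pairs are those of~\cite{CM}.
The energy estimate uses the reflection from the $\mathtt{T}$-coercivity method~\cite{BCC}.
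Volume integral equations are classical; see~\cite{Costabel} for their Fredholm theory.
Combining a determinant bound with a weighted maximum principle is the idea of Stefanov and Vodev~\cite{SV} and of Tang and Zworski~\cite{TZ}, refined in~\cite{Stefanov}, and Lemma~\ref{lem:analytic} is a local form of their argument.
We prove everything we take from these works.
Beyond basic analysis, we quote only Borel's lemma, standard properties of Hankel functions, and Carleman's inequality for Hilbert--Schmidt operators.

Section~\ref{sec:setting} states the problem and the results, and Section~\ref{sec:example} explains their form on a flat interface.
Section~\ref{sec:quasi} constructs the quasi-pairs, Section~\ref{sec:res} turns them into resonances, and Section~\ref{sec:conclusion} concludes.
The energy estimate is proved in Appendix~\ref{app:P}.

\section{Problem setting and main result}\label{sec:setting}

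\subsection{Mathematical settings}

As in~\cite{CM}, the cavity $\Omega\subset\R^2$ is a bounded domain whose boundary $\Gamma$ is a smooth closed curve, of length $L$.
Let $\ac\in C^\infty(\overline\Omega;(-\infty,0))$.
Set $\sigma=\ac^{-1}$ in $\Omega$ and $\sigma=1$ outside, and let
\[
  Pu=-\Div(\sigma\nabla u),\qquad
  \Dc(P)=\{u\in H^1(\R^2) \mid Pu\in L^2(\R^2)\}.
\]
Derivatives are taken in the sense of distributions on $\R^2$, so the equations below include the transmission conditions $[u]_\Gamma=[\sigma\partial_nu]_\Gamma=0$.
The operator $P$ is symmetric on $\Dc(P)$.
Norms of functions without a subscript are $L^2$ norms.
Throughout, we assume that
\begin{equation}\label{eq:contrast}
  \ac\neq-1\quad\text{everywhere on }\Gamma.
\end{equation}

A number $\ell\in\C\setminus(-\infty,0]$ is a \emph{scattering resonance} if $Pu=\ell^2u$ has a nonzero solution $u\in H^1_{\mathrm{loc}}(\R^2)$ that is \emph{outgoing}.
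This means that, in polar coordinates,
\begin{equation}\label{eq:outgoing}
  u(r,\vartheta)=\sum_{n\in\Z}b_n\Hu_n(\ell r)\,\e^{\im n\vartheta}
  \qquad\text{for } r>\sup_{x\in\Omega}|x|.
\end{equation}

\begin{definition}
A \emph{quasi-pair} is a sequence $(\lambda_m,u_m)_{m\ge1}$ in $\R\times\Dc(P)$ such that the $u_m$ are supported in a fixed compact set, $\norm{u_m}=1$, and
\[
  \norm{(P-\lambda_m)u_m}=\OO(m^{-\infty}).
\]
It is \emph{localized around $\Gamma$} if the norm of $u_m$ outside any fixed neighborhood of $\Gamma$ is $\OO(m^{-\infty})$.
Here $\OO(m^{-\infty})$ means $\OO(m^{-N})$ for every $N$.
\end{definition}

\subsection{Main result}

Let $\T=\R/L\Z$, and let $\mean{\cdot}$ denote the mean over $\T$.
Let $\gamma\colon\T\to\Gamma$ be a counterclockwise parametrization by arc length, with outward normal $n$ and curvature $\kappa$.
For small $\delta>0$ we use the coordinates $x=\gamma(s)+\xi n(s)$, $|\xi|<\delta$, whose Jacobian is $g=1+\xi\kappa(s)$.
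We fix a cutoff $\chi\in C_c^\infty((-\delta,\delta);[0,1])$ equal to $1$ near $0$.

Set $\eta(s)=\sqrt{-\ac(\gamma(s))}$.
By~\eqref{eq:contrast}, the function $1-\eta^{-2}=1+\ac^{-1}|_\Gamma$ has a constant sign $\varsigma=\pm1$.
Define
\begin{equation}\label{eq:theta}
  \tau=|1-\eta^{-2}|^{-1/2},\qquad
  \theta(s)=\frac1{\mean{\tau}}\int_0^s\tau(t)\di t,\qquad
  \Lambda_0=\frac{\varsigma}{\mean{\tau}^2}=\theta'^2(1-\eta^{-2}).
\end{equation}
For $(s,\rho)\in\T\times\R$, define
\[
  (\sigma_0,\nu)=
  \begin{cases}
    (1,\ \theta'/\eta)&\text{if }\rho>0,\\
    (-\eta^{-2},\ \theta'\eta)&\text{if }\rho<0,
  \end{cases}
  \qquad\qquad w(s,\rho)=\e^{-\nu|\rho|}.
\]
Fix $0<\nu_*<\inf\nu$.
Let $\Fc$ be the Fr\'echet space of functions $\phi(s,\rho)$ that are smooth on each of the closed half-cylinders $\pm\rho\ge0$, have all their derivatives $\OO(\e^{-\nu_*|\rho|})$, and satisfy
\begin{equation}\label{eq:trans}
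  [\phi]_{\rho=0}=[\sigma_0\partial_\rho\phi]_{\rho=0}=0.
\end{equation}
We always write $h=L/(2\pi m)$.
Since $\theta(s+L)=\theta(s)+L$, the function $\e^{\im\theta/h}$ is smooth on $\T$.

\begin{theorem}\label{thm:quasi}
Assume~\eqref{eq:contrast}.
There exist $\Lambda\in C^\infty([0,\frac L{2\pi}];\R)$, $\Phi\in C^\infty([0,\frac L{2\pi}];\Fc)$ and constants $c_m>0$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The formulas
\begin{equation}\label{eq:pair}
  \lambda_m=h^{-2}\Lambda(h),\qquad
  u_m=c_m\,\chi(\xi)\,\e^{\im\theta(s)/h}\,\Phi(h;s,\xi/h)
\end{equation}
define a quasi-pair localized around $\Gamma$.
\item We have $\Lambda(0)=\Lambda_0$. In particular, $\lambda_m$ has the sign of $1+\ac^{-1}|_\Gamma$ for large $m$.
\item The numbers $\lambda_m$ do not depend on the construction.
More precisely, let $(\mu_m,v_m)$ be any quasi-pair such that
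\begin{equation}\label{eq:leading}
  \norm{v_m-c_m'\,\chi(\xi)\,\e^{\im\theta(s)/h}\beta(s)\,w(s,\xi/h)}\longrightarrow0
\end{equation}
for some constants $c_m'$ and some continuous $\beta\colon\T\to\C\setminus\{0\}$.
Then $\mu_m=\lambda_{m+j}+\OO(m^{-\infty})$, where $j$ is the winding number of $\beta$.
\end{enumerate}
\end{theorem}

The quasi-modes of~\cite{CM} have a phase $\theta+h\theta_1+\cdots$ with $\theta_1$ periodic, and a nowhere vanishing leading amplitude on $\Gamma$.
They satisfy~\eqref{eq:leading}, with the factor $\e^{\im\theta_1}$ absorbed in $\beta$.
Those built on the phase $-\theta$ satisfy it after complex conjugation.
The case $j=0$ is the one in which $v_m$ and $u_m$ oscillate the same number of times along $\Gamma$.

\begin{theorem}\label{thm:res}
Assume~\eqref{eq:contrast}, and let $\lambda_m$ be as in Theorem~\ref{thm:quasi}.
There are scattering resonances $(\ell_m)_{m\ge1}$ such that
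\[
  \ell_m^2=\lambda_m+\OO(m^{-\infty}).
\]
Moreover:
\begin{itemize}[leftmargin=*]
\item if $\ac<-1$ on $\Gamma$, then $\Re\ell_m>0$, $\Im\ell_m<0$ and $\Im\ell_m=\OO(m^{-\infty})$;
\item if $-1<\ac<0$ on $\Gamma$, then $\ell_m\in\im\R_+$ and $\ell_m^2$ is a negative eigenvalue of $P$.
\end{itemize}
\end{theorem}

\section{A pedagogical example}\label{sec:example}

Suppose for a moment that the interface is the line $\xi=0$ and that $\eta$ is constant.
For $k>0$, let $u=\e^{\im ks}\exp(-k\eta^{\mp1}|\xi|)$ on $\pm\xi>0$.
This function is continuous, and its flux $\sigma\partial_\xi u$ equals $-k\eta^{-1}\e^{\im ks}$ on both sides of the interface.
It solves $Pu=k^2(1-\eta^{-2})u$.

When $\eta$ varies, the local wavenumber $k=\theta'/h$ must keep $k^2(1-\eta^{-2})$ constant, which explains~\eqref{eq:theta}.
In the notation of Section~\ref{sec:setting}, the same computation gives
\begin{equation}\label{eq:flat}
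  w\in\Fc,\qquad \sigma_0(\theta'^2-\nu^2)=\Lambda_0\quad\text{for }\rho\ne0.
\end{equation}

\section{Quasi-pairs for the transmission problem}\label{sec:quasi}

In this section we prove Theorem~\ref{thm:quasi}.
We find a formal solution in powers of $h$, and then sum it.

\subsection{Formal expansion setup}

Write $D=-\im\partial$ and $\rho=\xi/h$.
On each side of $\Gamma$ we have $h^2P(\e^{\im\theta/h}\phi(s,\rho))=\e^{\im\theta/h}\Lc_h\phi$, where
\[
  \Lc_h=g^{-1}(\theta'+hD_s)\,g^{-1}\sigma\,(\theta'+hD_s)+g^{-1}D_\rho\,g\sigma\,D_\rho
\]
and $g$ and $\sigma$ are evaluated at $(s,h\rho)$.
Let $\sum_nh^nL_n$ be the Taylor series of $\Lc_h$ at $h=0$.
On each side, $L_n$ is a differential operator whose coefficients are smooth in $s$ and polynomial in $\rho$.
We need only two identities, the first of which uses~\eqref{eq:flat}:
\begin{equation}\label{eq:L01}
  L_0-\Lambda_0=\sigma_0(\nu^2-\partial_\rho^2),\qquad
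  L_1(\beta\phi)=\beta L_1\phi+2\sigma_0\theta'(D_s\beta)\phi\quad\text{for }\beta=\beta(s).
\end{equation}

Let $\Ec$ be the space of functions $pw$, where $p$ is on each side a polynomial in $\rho$ with coefficients in $C^\infty(\T)$.
Every $L_n$ preserves $\Ec$.
We look for $\Lambda_n\in\C$ and $\phi_n\in\Ec\cap\Fc$ such that
\begin{equation}\tag{$\Pc_n$}
  (L_0-\Lambda_0)\phi_n=-\sum_{j=1}^n(L_j-\Lambda_j)\phi_{n-j}\qquad\text{for }\rho\neq0.
\end{equation}

\subsection{Computation of the expansion terms}

We have $\int_\R2\sigma_0\theta'w^2\di\rho=\eta-\eta^{-3}$, which does not vanish by~\eqref{eq:contrast}.
For $f\in\Ec$, set
\[
  \Pi f=\frac1{\eta-\eta^{-3}}\int_\R fw\di\rho\in C^\infty(\T).
\]
Let $\omega_0=\Pi w$ and $\omega_1=\Pi L_1w$.
The function $\omega_0$ is real and nowhere zero, so $\mean{\omega_0}\ne0$.
By~\eqref{eq:L01},
\begin{equation}\label{eq:transport}
  \Pi(L_1-\Lambda_1)(\beta w)=D_s\beta+(\omega_1-\Lambda_1\omega_0)\beta\qquad\text{for }\beta\in C^\infty(\T).
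\end{equation}

\begin{lemma}\label{lem:ode}
If $f\in\Ec$ and $\Pi f=0$, then $(L_0-\Lambda_0)\psi=f$ has a solution $\psi\in\Ec\cap\Fc$ that vanishes at $\rho=0$.
\end{lemma}

\begin{proof}
On $\pm\rho>0$ we have $(\nu^2-\partial_\rho^2)(pw)=(\pm2\nu\,\partial_\rho p-\partial_\rho^2p)w$.
The map $p\mapsto\pm2\nu\,\partial_\rho p-\partial_\rho^2p$ sends $\rho^k$ to $\pm2\nu k\rho^{k-1}$ plus a term of lower degree.
It therefore maps the polynomials without constant term onto all polynomials.
This gives a solution $\psi\in\Ec$ with $\psi(s,0^\pm)=0$.
Integrating by parts against $w$ on both half-lines yields $[\sigma_0\partial_\rho\psi]_{\rho=0}=\int_\R fw\di\rho=0$.
\end{proof}

\begin{lemma}\label{lem:formal}
The problems $(\Pc_n)$, $n\ge0$, have a solution with $\phi_0=\alpha(s)w$, where $\alpha$ is nowhere zero and has winding number $0$.
We can arrange that $\phi_0(0,0)=1$ and $\phi_n(0,0)=0$ for $n\ge1$.
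\end{lemma}

\begin{proof}
Set
\[
  \Lambda_1=\frac{\mean{\omega_1}}{\mean{\omega_0}},\qquad
  \alpha(s)=\exp\Big(-\im\int_0^s(\omega_1-\Lambda_1\omega_0)\di t\Big).
\]
The exponent is periodic, so $\alpha$ is a smooth function on $\T$ with winding number $0$.
The function $\phi_0=\alpha w$ solves $(\Pc_0)$, and~\eqref{eq:transport} gives
\begin{equation}\label{eq:transport2}
  \Pi(L_1-\Lambda_1)(\beta\alpha w)=\alpha D_s\beta\qquad\text{for }\beta\in C^\infty(\T).
\end{equation}
Taking $\beta=1$ and using Lemma~\ref{lem:ode}, we see that $(\Pc_1)$ has a solution vanishing at $\rho=0$.

Let $n\ge2$.
Suppose that $\Lambda_0,\dots,\Lambda_{n-1}$ and $\phi_0,\dots,\phi_{n-2}$ have been chosen, and that $(\Pc_{n-1})$ has a solution $\psi$ vanishing at $\rho=0$.
Then $\phi_{n-1}=\psi+\beta\alpha w$ solves $(\Pc_{n-1})$ for every $\beta\in C^\infty(\T)$.
By~\eqref{eq:transport2}, the right-hand side of $(\Pc_n)$ is annihilated by $\Pi$ exactly when
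\[
  D_s\beta=\Lambda_n\omega_0+f_n,
\]
where $f_n\in C^\infty(\T)$ depends on neither $\beta$ nor $\Lambda_n$.
Take $\Lambda_n=-\mean{f_n}/\mean{\omega_0}$, and let $\beta$ be the periodic solution with $\beta(0)=0$.
By Lemma~\ref{lem:ode}, $(\Pc_n)$ now has a solution vanishing at $\rho=0$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quasi}}

\emph{(i) and (ii).}
Borel's lemma says that every formal series $\sum f_nh^n$ with coefficients in a Fr\'echet space is the Taylor series of a smooth function.
One takes $f_0+\sum_{n\ge1}\chi(h/\eps_n)f_nh^n$ with $\eps_n\to0$ fast enough, as in~\cite[Theorem~1.2.6]{Hormander}.
In this way we obtain $\Lambda\sim\sum\Lambda_nh^n$ in $\C$ and $\Phi\sim\sum\phi_nh^n$ in $\Fc$, with $\Phi(h;0,0)=1$ for all $h$.

Define $\lambda_m$ and $u_m$ by~\eqref{eq:pair}, with $c_m$ chosen so that $\norm{u_m}=1$.
Since $\Phi(h)$ satisfies~\eqref{eq:trans}, the function $u_m$ satisfies the transmission conditions exactly, so $u_m\in\Dc(P)$.
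Since $\di x=hg\di s\di\rho$, we have
\begin{equation}\label{eq:norm}
  h^{-1}c_m^{-2}\longrightarrow\int_{\T\times\R}|\alpha w|^2\di s\di\rho>0.
\end{equation}
The localization around $\Gamma$ follows from~\eqref{eq:norm} and the exponential decay of $\Phi$.

Next, $(P-\lambda_m)u_m=c_mh^{-2}\e^{\im\theta/h}S(h)$, where
\[
  S(h)=(\Lc_h-\Lambda(h))\big(\chi(h\rho)\Phi(h)\big).
\]
This is a finite sum of terms $b(h,s,h\rho)\,\partial_s^j\partial_\rho^k\Phi$, where $b(h,s,\xi)$ is smooth on each side of $\xi=0$ and compactly supported in $|\xi|<\delta$.
Each derivative in $h$ produces at most one factor of $\rho$, which the decay of $\Phi$ absorbs.
Hence $S$ is a smooth function of $h\in[0,\frac L{2\pi}]$ with values in $L^2(\T\times\R)$.
Its Taylor coefficients at $h=0$ vanish by $(\Pc_n)$.
Therefore $\norm{(P-\lambda_m)u_m}=\OO(m^{-\infty})$.

By the symmetry of $P$, we have $|\Im\lambda_m|\le\norm{(P-\lambda_m)u_m}$.
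We may thus replace $\Lambda$ by its real part, which leaves $\Lambda(0)=\Lambda_0$ unchanged.

\medskip
\emph{(iii).}
Fix $p\in\Z$.
By the symmetry of $P$,
\[
  (\mu_m-\lambda_{m+p})\,(v_m,u_{m+p})_{L^2}=\OO(m^{-\infty}).
\]
As in~\eqref{eq:norm}, $h|c_m'|^2$ has a positive limit.
Let $f=\beta\,\overline\alpha\,\theta'^{-1}\int_\R w^2\di\rho$.
Changing variables from $\xi$ to $\rho$ and using dominated convergence, we get
\[
  |(v_m,u_{m+p})_{L^2}|\longrightarrow C\,\Big|\int_\T f\,\e^{-2\pi\im p\theta/L}\,\theta'\di s\Big|,\qquad C>0.
\]
The integral is the $p$-th Fourier coefficient of $f$ in the variable $\theta$.
Whenever it is nonzero, $\mu_m=\lambda_{m+p}+\OO(m^{-\infty})$.
This can happen for only one $p$, because $|\lambda_{m+p}-\lambda_{m+p'}|\to\infty$ for $p\ne p'$.
Hence $f$ is a nonzero multiple of $\e^{2\pi\im p\theta/L}$ for that $p$.
Comparing winding numbers gives $p=j$.\qed

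\begin{remark}
If $\ac$ is constant, then $\theta=s$ and $L_1=\sigma_0(2D_s-2\kappa\rho-\kappa\partial_\rho)$.
The formula for $\Lambda_1$ gives $\Lambda_1=-\Lambda_0\mean{\kappa}(\eta^2-1)/\eta$, in agreement with~\cite[Section~4.4]{CM}.
\end{remark}

\section{From quasi-pairs to scattering resonances}\label{sec:res}

Fix an open disk $B\supset\overline\Omega$ centered at the origin, and let $2B$ and $3B$ be its dilates.
In this section, constants depend only on $\Omega$, $\ac$ and $B$.
Theorem~\ref{thm:res} will follow from the next statement, which concerns a single approximate solution.

\begin{proposition}\label{prop:main}
There is a constant $C_0$ with the following property.
Let $\lambda\in\R$ with $|\lambda|\ge2$, and let $u\in\Dc(P)$ be supported in $B$ with $\norm u=1$.
If
\[
  C_0|\lambda|^7\norm{(P-\lambda)u}<\eps<1,
\]
then there is a scattering resonance $\ell$ with $|\ell^2-\lambda|\le\eps$, and it can be chosen as follows.
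If $\lambda>0$, then $\Re\ell>0>\Im\ell$.
If $\lambda<0$, then $\ell\in\im\R_+$ and $\ell^2$ is an eigenvalue of $P$.
\end{proposition}

\subsection{The volume integral equation}

Fix a real $\lambda$ with $|\lambda|\ge2$, and let $|z-\lambda|<1$.
Put $\ell=\sqrt z$, with $-\pi/4<\arg\ell<3\pi/4$.
Then $|\ell|>1$ and $\Im\ell>-1$.
Let
\[
  E_z(x)=\tfrac{\im}4\Hu_0(\ell|x|),\qquad R_zf=E_z*f.
\]
The function $E_z$ is a fundamental solution of $-\Delta-z$.
If $\Im\ell>0$, then $R_z$ is the inverse of $-\Delta-z\colon H^1(\R^2)\to H^{-1}(\R^2)$.

In the above sector, $|\Hu_0(\zeta)|\le C|\zeta|^{-1/2}\e^{-\Im\zeta}$; see~\cite[\S\S10.7, 10.17]{DLMF}.
Hence $z\mapsto E_z$ is holomorphic with values in $L^2(3B)$, and $\norm{E_z}_{L^2(3B)}\le C$.
By Young's inequality, $\norm{R_zf}_{L^2(2B)}\le C\norm f$ for $f\in L^2(B)$, extended by zero.
We also have
\[
  -\Delta R_zf=zR_zf+f,\qquad -\Delta(E_z-E_\lambda)=zE_z-\lambda E_\lambda.
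\]
The interior $H^2$ estimate for the Laplacian therefore gives
\begin{equation}\label{eq:H2}
  \norm{R_zf}_{H^2(B)}\le C|\lambda|\,\norm f,\qquad
  \norm{E_z-E_\lambda}_{H^2(2B)}\le C|\lambda|.
\end{equation}
It also shows that $z\mapsto E_z-E_\lambda$ is holomorphic with values in $H^2(2B)$.

Let $q=\sigma-1$.
This function vanishes outside $\Omega$, and $P=-\Delta-\Div q\nabla$.
We extend vector fields on $\Omega$ by zero, and define
\[
  A(z)F=F-q\nabla R_z\Div F,\qquad F\in L^2(\Omega)^2.
\]
Since $R_z$ commutes with derivatives, $A(z)$ is bounded on $L^2(\Omega)^2$ by~\eqref{eq:H2}.
We write $\norm{\cdot}_\HS$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:A}
For $|z-\lambda|<1$, the following statements hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The map $z\mapsto A(z)-A(\lambda)$ is holomorphic with values in the Hilbert--Schmidt operators, and $\norm{A(z)-A(\lambda)}_\HS\le C|\lambda|$.
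\item If $\Im z>0$, then $A(z)$ is invertible and $\norm{A(z)^{-1}}\le C|\lambda|/\Im z$.
\item If $A(z)$ is not injective, then $\ell$ is a scattering resonance.
In that case $\Re\ell>0>\Im\ell$ if $\lambda>0$, while $\ell\in\im\R_+$ and $z$ is an eigenvalue of $P$ if $\lambda<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $A(z)-A(\lambda)$ has the matrix kernel $-q(x)\nabla^2(E_z-E_\lambda)(x-y)$.
The norm of this kernel in $L^2(\Omega\times\Omega)$ is at most $C\norm{E_z-E_\lambda}_{H^2(2B)}$, so~\eqref{eq:H2} applies.

(ii) The equation $A(z)F=G$ says that $F=G+q\nabla v$, where $v\in H^1(\R^2)$ solves $(-\Delta-z)v=\Div F$.
Equivalently, $F=G+q\nabla v$ and $(P-z)v=\Div G$.
By Lemma~\ref{lem:P}, it follows that
\[
  A(z)^{-1}=I+q\nabla(P-z)^{-1}\Div,
\]
and that this operator satisfies the stated bound.

(iii) Let $A(z)F=0$ with $F\ne0$, and set $v=R_z\Div F\in H^1_{\mathrm{loc}}(\R^2)$.
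Then $F=q\nabla v$, so $v\ne0$ and $Pv=zv$.
For $|x|>|y|$, Graf's addition formula~\cite[\S10.23(ii)]{DLMF} reads
\[
  \Hu_0(\ell|x-y|)=\sum_{n\in\Z}\Hu_n(\ell|x|)\,\mathsf J_n(\ell|y|)\,\e^{\im n(\vartheta_x-\vartheta_y)}.
\]
It shows that $v$ has the form~\eqref{eq:outgoing}, so $\ell$ is a resonance.

If $\lambda<0$, then $\Im\ell>0$ and $v\in H^1(\R^2)$.
Thus $z$ is an eigenvalue of the symmetric operator $P$.
It is therefore real, and negative because $|z-\lambda|<1$.

If $\lambda>0$, then $\Re\ell>0$, and $\Im z\le0$ by (ii).
Suppose that $z$ is real.
Green's formula on a large disk and the Wronskian identity $\Im(\overline{\Hu_n(t)}\,{\Hu_n}'(t))=2/(\pi t)$, $t>0$, give
\[
  0=\Im\int_{|x|=r}\overline v\,\partial_rv=4\sum_n|b_n|^2.
\]
So $v$ vanishes for large $|x|$, and by analyticity on the connected set $\R^2\setminus\overline\Omega$.
Then $\int_\Omega\sigma|\nabla v|^2=z\int_\Omega|v|^2$.
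Since $\sigma<0<z$ in $\Omega$, this forces $v=0$, a contradiction.
Hence $\Im z<0$, that is, $\Im\ell<0$.
\end{proof}

\subsection{A bound for holomorphic operator families}

We recall the classical properties of the regularized determinant of a Hilbert--Schmidt operator $X$; see~\cite[Section~XI.6]{DS} and~\cite[Chapter~9]{Simon}.
The number $\det_2(I+X)$ depends holomorphically on $X$ and equals $1$ at $X=0$.
It is nonzero exactly when $I+X$ is invertible, and in that case
\begin{equation}\label{eq:carleman}
  |{\det}_2(I+X)|\le\e^{\norm X_\HS^2/2},\qquad
  |{\det}_2(I+X)|\,\norm{(I+X)^{-1}}\le\e^{(1+\norm X_\HS^2)/2}.
\end{equation}
The second bound is Carleman's inequality~\cite[Theorem~XI.6.27]{DS}.

\begin{lemma}\label{lem:analytic}
Let $M\ge1$, and let $A(z)$, $|z|<1$, be bounded operators on a Hilbert space.
Suppose that $A(z)-A(0)$ is holomorphic with values in the Hilbert--Schmidt operators, that $A(z)$ is invertible for $\Im z>0$, and that
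\[
  \norm{A(z)-A(0)}_\HS\le M,\qquad
  \norm{A(z)^{-1}}\le\frac M{\Im z}\quad\text{for }\Im z>0.
\]
If $0<\eps<1$ and $A(z)$ is injective for $|z|\le\eps$, then $A(0)$ is invertible and $\norm{A(0)^{-1}}\le CM^5/\eps$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $z_0=\im\eps/2$, and write $A(z)=A(z_0)(I+X(z))$.
The Schwarz lemma gives $\norm{A(z)-A(0)}_\HS\le M|z|$.
For $|z|\le\eps$ we deduce
\[
  \norm{X(z)}_\HS\le\frac{2M}\eps\cdot\frac{3M\eps}2=3M^2,
\]
a bound that does not depend on $\eps$.
For such $z$, the operator $I+X(z)$ is injective, hence invertible by the Fredholm alternative.
By~\eqref{eq:carleman}, the function
\[
  H(z)=5M^4-\log|{\det}_2(I+X(z))|
\]
is harmonic and nonnegative on $|z|<\eps$, and $\log\norm{(I+X(z))^{-1}}\le\frac12+H(z)$.
Harnack's inequality gives $H(z)\le9H(z_0)=45M^4$ for $|z|\le\eps/2$.

Set $N=46M^4$ and $G(\zeta)=\frac\eps{2M}A(\eps\zeta/2)^{-1}$.
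On the closed unit disk, $G$ is holomorphic and satisfies
\[
  \norm{G(\zeta)}\le\e^N,\qquad \norm{G(\zeta)}\le\frac1{\Im\zeta}\quad\text{for }\Im\zeta>0.
\]
Apply the maximum principle to $G(\zeta)\e^{-N(\zeta^2+2\im\zeta)}$ on $\{|\zeta|<1,\ \Im\zeta<1/N\}$, and write $y=\Im\zeta$.
On the circular part of the boundary,
\[
  \Re(\zeta^2+2\im\zeta)=1-2y(1+y)\ge1-4/N,
\]
so the norm is at most $\e^4$.
On the segment $y=1/N$ we have $\Re(\zeta^2+2\im\zeta)\ge-3/N$, so the norm is at most $\e^3N$.
Hence $\norm{G(0)}\le\e^4N$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $f=(P-\lambda)u$ and $F=q\nabla u$, so that $(-\Delta-\lambda)u=\Div F+f$.
Since $u$ has compact support, convolution with $E_\lambda$ gives
\[
  u=R_\lambda\Div F+R_\lambda f,\qquad\text{and hence}\qquad A(\lambda)F=q\nabla R_\lambda f.
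\]
Suppose that $A(z)$ is injective for all $|z-\lambda|\le\eps$.
By Lemma~\ref{lem:A}(i) and~(ii), Lemma~\ref{lem:analytic} applies to $A(\lambda+\cdot)$ with $M=C|\lambda|$.
Together with~\eqref{eq:H2}, it gives $\norm F\le C|\lambda|^6\eps^{-1}\norm f$.
Using~\eqref{eq:H2} once more, we obtain
\[
  1=\norm u\le C|\lambda|\,(\norm F+\norm f)\le C_0|\lambda|^7\eps^{-1}\norm f.
\]
This contradicts the hypothesis.
So $A(z)$ fails to be injective for some $|z-\lambda|\le\eps$, and Lemma~\ref{lem:A}(iii) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Take $B$ containing the supports of all the $u_m$.
Since $|\lambda_m|\asymp m^2$, we have
\[
  \eps_m\coloneqq C_0|\lambda_m|^7\norm{(P-\lambda_m)u_m}+\e^{-m}=\OO(m^{-\infty}).
\]
Choose $m_0$ such that $\varsigma\lambda_m\ge2$ and $\eps_m<1$ for $m\ge m_0$.
For these $m$, Proposition~\ref{prop:main} gives a resonance $\ell_m$ with $|\ell_m^2-\lambda_m|\le\eps_m$.
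For $m<m_0$, set $\ell_m=\ell_{m_0}$.
The location of $\ell_m$ is as stated, because $\varsigma=1$ exactly when $\ac<-1$ on $\Gamma$.
In that case $\Im\ell_m=\Im(\ell_m^2)/(2\Re\ell_m)=\OO(m^{-\infty})$.
\end{proof}

\begin{remark}
The scattering instabilities of~\cite[Corollaries~2.5 and~2.6]{CM} follow as they do there.
Let $\ac<-1$ on $\Gamma$, and let $m$ be large.
Having compact support, $u_m$ is the outgoing solution at wavenumber $\sqrt{\lambda_m}$ with source $(P-\lambda_m)u_m$.
The solution has norm $1$ and the source has norm $\OO(m^{-\infty})$, so the norm of the truncated solution operator grows faster than any power of $m$.
The support of $\chi$ may be shrunk without changing $\lambda_m$, so this holds for every truncation equal to $1$ near $\overline\Omega$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have obtained the quasi-pairs, the resonances and the negative eigenvalues of~\cite{CM} from a linear recursion, an energy estimate and a lemma of complex analysis.
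The passage to resonances holds at each fixed frequency with an explicit polynomial loss, and we have not tried to optimize the exponent $7$.
The argument does not count resonances or describe the resonant modes.
For non-trapping cavities, those questions are answered in~\cite{FG}.

\appendix

\section{An energy estimate for the operator \texorpdfstring{$P$}{P}}\label{app:P}

We regard $P$ as a map from $H^1(\R^2)$ to $H^{-1}(\R^2)$, with $\langle Pu,v\rangle=\int\sigma\nabla u\cdot\nabla\overline v$.
The test function in the following proof is the one used for $\mathtt T$-coercivity in~\cite{BCC}.

\begin{lemma}\label{lem:P}
Assume~\eqref{eq:contrast}.
For $z\notin\R$, the map $P-z\colon H^1(\R^2)\to H^{-1}(\R^2)$ is an isomorphism, and the norm of its inverse is at most $C(1+|z|)/|\Im z|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:contrast}, the trace of $|\sigma|$ from one side of $\Gamma$ is everywhere strictly larger than its trace from the other side.
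Call the first side $U$ and the second $V$.
The sign of $\sigma$ on $U$ is $\varsigma$.
For $W\in\{U,V\}$, write $|u|_W^2=\int_W|\sigma||\nabla u|^2$.

Given $u\in H^1(\R^2)$, define $Ju(s,\xi)=\chi(\xi)u(s,-\xi)$ on $V$, extended by zero away from $\Gamma$.
Near $\Gamma$ we have
\[
  |\nabla u|^2\di x=(g^{-1}|\partial_su|^2+g|\partial_\xi u|^2)\di s\di\xi,\qquad g=1+\OO(\xi).
\]
If the support of $\chi$ is small enough, the strict inequality between the traces therefore gives
\[
  |Ju|_V\le t\,|u|_U+C\norm u\qquad\text{for some fixed }t<1.
\]
Set $\mathtt Tu=u$ on $U$ and $\mathtt Tu=2Ju-u$ on $V$.
The two traces agree on $\Gamma$, so $\mathtt T$ is bounded on $H^1(\R^2)$.
It is also bounded in the $L^2$ norm.
We compute
\begin{align*}
  \varsigma\Re\langle Pu,\mathtt Tu\rangle
  &=|u|_U^2+|u|_V^2-2\Re\int_V|\sigma|\nabla u\cdot\nabla\overline{Ju}\\
  &\ge(1-t)(|u|_U^2+|u|_V^2)-2C|u|_V\norm u\\
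  &\ge c\norm u_{H^1}^2-C'\norm u^2,
\end{align*}
with $c>0$.

Now let $f=(P-z)u$.
Testing with $\mathtt Tu$ gives
\[
  \norm u_{H^1}^2\le C\norm f_{H^{-1}}\norm u_{H^1}+C(1+|z|)\norm u^2.
\]
Testing with $u$ and taking imaginary parts gives $|\Im z|\,\norm u^2\le\norm f_{H^{-1}}\norm u_{H^1}$.
Combining the two, we obtain
\[
  \norm u_{H^1}\le C\,\frac{1+|z|}{|\Im z|}\,\norm f_{H^{-1}}.
\]
Thus $P-z$ is injective with closed range.
Its adjoint $P-\overline z$ is injective by the same estimate, so $P-z$ is onto.
\end{proof}

\end{document}
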